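\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\LL}{\mathsf L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\title{Derived invariance of the fundamental group}
\author{Claude}
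\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briggs and Rubio y Degrassi proved that the largest rank of a fundamental group of a finite dimensional $k$-algebra is a derived invariant. We prove a nonabelian form of this theorem, in which the rank is replaced by the largest locally $k$-indicable quotient. It also holds for stable equivalences of Morita type between self-injective algebras. For derived equivalences the class of groups is optimal. We also settle the conjecture that tilting preserves simple connectedness: it is true for tilting modules of projective dimension one, and false in projective dimension two.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ and $B$ be basic, connected, finite dimensional algebras over an algebraically closed field $k$ of characteristic $p\geq0$. Each presentation $A\cong kQ/I$ on the Gabriel quiver has a fundamental group $\pi_1(Q,I)$ \cite{MP}. We call these groups \emph{the fundamental groups of $A$}. They govern the Galois coverings of $A$, and our aim is to determine how much of them the derived category remembers.

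Briggs and Rubio y Degrassi \cite{BR} studied the character spaces $\pi^\vee=\Hom(\pi,k^+)$ of these groups. They realized every maximal torus of $\HH^1(A)$ as such a space. From this they deduced that the maximum of $\dim_k\pi^\vee$ is invariant under derived equivalences, and under stable equivalences of Morita type between self-injective algebras \cite[Corollary 4.3]{BR}. Tori only detect abelian quotients of $\pi$, as does the transfer of gradings through the outer automorphism group \cite{HS,Ro}.

Call a group \emph{locally $k$-indicable} if $H^\vee\neq0$ for each of its finitely generated subgroups $H\neq1$. For $p=0$ these are the locally indicable groups. Free groups, torsion-free nilpotent groups and orientable surface groups are examples in every characteristic, and finite $p$-groups are examples when $p>0$. The class is closed under subgroups and products, so every group $\pi$ has a largest locally $k$-indicable quotient $\LL(\pi)$.

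\begin{theorema}\label{tA}
Suppose that $A$ and $B$ are derived equivalent, or that they are self-injective and stably equivalent of Morita type. For every fundamental group $\pi$ of $A$ there are fundamental groups $\pi_A$ of $A$ and $\pi_B$ of $B$ with
\[
\LL(\pi_B)\cong\LL(\pi_A)\twoheadrightarrow\LL(\pi).
\]
\end{theorema}

Since $\LL(\pi)^\vee=\pi^\vee$, taking characters recovers the invariance theorem of \cite{BR}.

One would like to remove $\LL$ from this statement. Following Le Meur \cite{Le1}, call an algebra \emph{simply connected} if all its admissible presentations have trivial fundamental group; we do not require it to be triangular. A conjecture formulated in \cite{AMP}, and studied as problem $(P_2)$ in \cite{Le1}, predicts that $\End_A(T)$ is simply connected whenever $A$ is simply connected and $T$ is a tilting module. Assem and Skowro\'nski proved this for classical tilting modules over representation-finite algebras \cite{AS}. Le Meur proved it when $T$ is connected to $A$ or to its dual in the Hasse diagram of tilting modules \cite{Le1}, and he compared the coverings of derived equivalent piecewise hereditary algebras \cite{Le2}. The next result covers all tilting modules of projective dimension at most one.

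\begin{theorema}\label{tB}
Let $B$ be the endomorphism algebra of a two-term tilting complex over $A$. If $\pi$ is the fundamental group of an admissible presentation of $A$, then there are admissible presentations of $A$ and $B$ whose fundamental groups satisfy $\pi_B\cong\pi_A\twoheadrightarrow\pi$. Moreover, $A$ is simply connected if and only if $B$ is.
\end{theorema}

With one more term, any finitely generated subgroup without characters can be killed.

\begin{theorema}\label{tC}
Let $G$ be a finitely presented group and $H$ a finitely generated subgroup with $H^\vee=0$. There are a triangular algebra $A$, all of whose fundamental groups are isomorphic to $G$, and a tilting $A$-module $T$ of projective dimension at most two, such that $B=\End_A(T)$ is triangular and every fundamental group of $B$ is a quotient of $G/\langle\!\langle H\rangle\!\rangle$.
\end{theorema}

Taking $H=G\neq1$ disproves the general conjecture in every characteristic. It also follows that the existence of a nontrivial $G$-grading is a derived invariant \emph{exactly} when $G$ is locally $k$-indicable (Corollary \ref{c_sharp}).

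Theorem \ref{tA} has consequences for the Gabriel quiver. It is shown in \cite{BR} that a monomial algebra has the least number of arrows in its derived equivalence class. The nonabelian invariant decides the case of equality.

\begin{theorema}\label{tD}
Suppose that $A$ is derived equivalent to a monomial algebra $B$. Then $A$ is monomial if and only if the Gabriel quivers of $A$ and $B$ have the same number of arrows.
\end{theorema}

The positive results rest on the gradability of rigid objects. An argument of Crawley-Boevey shows that rigid modules are gradable for the group $\mathbb Z$ when $p=0$, and for $\mathbb Z/p$ when $p>0$; see \cite{Le1}. The closest earlier result is that of Paquette, Prasad and Wehlau, who treat finitely generated free groups \cite{PPW}. We treat rigid modules for all locally $k$-indicable groups, and $\tau$-rigid modules for Galois coverings with any group.

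\subsection*{Outline}
Section \ref{s_gr} translates fundamental groups into gradings. Section \ref{s_rigid} contains the two gradability theorems, and Section \ref{s_inv} deduces Theorems \ref{tA} and \ref{tB}. In Section \ref{s_sphere} we prove Theorem \ref{tC} using triangulated homology spheres. Section \ref{s_app} gives applications, including Theorem \ref{tD}.

\section{Gradings and the fundamental group}\label{s_gr}

Modules are finite dimensional right modules unless stated otherwise, and $D=\Hom_k(-,k)$. A \emph{presentation} of $A$ is a surjection $\nu\colon kQ\to A$, where $Q$ is the Gabriel quiver, taking the vertices to a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. As in \cite{BR}, the kernel $I$ need not be admissible. A nonzero element of $I$, written as a linear combination of distinct paths, is a \emph{minimal relation} if no proper nonempty subsum lies in $I$. The group $\pi_1(Q,I)$ consists of the closed walks at $e_1$, modulo cancelling an arrow against its inverse and identifying paths that occur in the same minimal relation.

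Grading groups are written multiplicatively, so \emph{degree $1$ means the neutral degree}. If $Y,Y'$ are graded modules over a $G$-graded algebra, then $\Hom(Y,Y')$ is graded: $f$ has degree $g$ when $f(Y_h)\subseteq Y'_{gh}$ for all $h$. Degrees multiply under composition. Tensor products, $\Ext$ and $\Tor$ inherit gradings, and we set $(DY)_g=D(Y_{g^{-1}})$. The shift $gY$ is given by $(gY)_{gh}=Y_h$. Differentials of graded complexes have degree $1$.

\begin{definition}
A grading of $A$ is \emph{pointed} if $A_1$ contains a complete set of primitive orthogonal idempotents $e_i$ of $A$. Its \emph{shift} by $g_1,\dots,g_n\in G$ places $e_iA_ge_j$ in degree $g_igg_j^{-1}$. A grading of a finite dimensional algebra $R$ is \emph{admissible} if $R_g\subseteq\rad R$ for all $g\neq1$. Admissible gradings are pointed, by lifting idempotents.

Two pointed $G$-gradings $\Gamma,\Gamma'$ of $A$ are \emph{equivalent} if the bimodule $A$ has a grading compatible with $\Gamma'$ on the left and $\Gamma$ on the right.
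\end{definition}

\begin{lemma}\label{l_equiv}
Let $\Gamma,\Gamma'$ be pointed gradings with idempotents $e_i,e'_i$, numbered so that $e_iA\cong e_i'A$. They are equivalent if and only if an inner automorphism sending each $e_i$ to $e'_i$ takes a shift of $\Gamma$ to $\Gamma'$.
\end{lemma}

\begin{proof}
Let $Z$ be the bimodule $A$, graded as in the definition. The non-isomorphisms $e_iA\to e'_iZ$ form a proper subspace, so there is a homogeneous isomorphism, say of degree $g_i$. The resulting graded isomorphism $\bigoplus g_i(e_iA)\to Z$ is left multiplication by a unit. Comparing graded endomorphism rings shows that conjugation by this unit has the required property. For the converse, transport the grading of $\bigoplus g_i(e_iA)$ along left multiplication by the given unit.
\end{proof}

Thus equivalence is an equivalence relation, and it preserves admissibility. Write $\Gr(A,G)$ for the set of classes of pointed $G$-gradings and $\Gr^{\rm ad}(A,G)$ for the set of admissible classes. Both are functors of $G$, and we write $\phi_*$ for the map induced by a homomorphism $\phi$. A class is \emph{trivial} if it comes from the trivial group, and \emph{connected} if it comes from no proper subgroup of $G$.

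Given a presentation $\nu$, choose walks $w_i$ from $e_1$ to $e_i$ with $w_1$ trivial, and give an arrow $\alpha\colon i\to j$ the degree $[w_j^{-1}\alpha w_i]$. Minimal relations are homogeneous and span $I$. We obtain a pointed $\pi_1(Q,I)$-grading $\Gamma_\nu$ of $A$, which is admissible if $\nu$ is. The following dictionary goes back to Green \cite{Gr}.

\begin{proposition}\label{p_dict}
\leavevmode
\begin{enumerate}
\item Every pointed $G$-grading is a shift of $\phi_*\Gamma_\nu$ for some presentation $\nu$ and some $\phi\colon\pi_1(Q,I)\to G$. If the grading is admissible, $\nu$ can be chosen admissible.
\item The grading $\phi_*\Gamma_\nu$ is connected if and only if $\phi$ is surjective, and trivial if and only if $\phi$ is trivial.
\item A pointed grading is admissible if $A$ is triangular or $G$ is torsion-free.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take as arrows homogeneous elements of the spaces $e_jAe_i$ that form a basis of $A/(\sum ke_i+\rad^2A)$, choosing them in $\rad A$ in the admissible case. Together with the $e_i$ they generate $A$. The kernel $I$ is graded, so minimal relations are homogeneous. Let $\phi$ send a closed walk to its degree. Shifting by the inverses of the degrees of the $w_i$ gives $\phi_*\Gamma_\nu$.

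(2) All degrees occurring in $\phi_*\Gamma_\nu$ lie in the image of $\phi$. Conversely, if a shift puts all degrees in a subgroup $H$, then $g_1({\rm im}\,\phi)g_1^{-1}\subseteq H$. Now use Lemma \ref{l_equiv}.

(3) We must show that $e_iA_ge_i$ consists of nilpotent elements for $g\neq1$. In the first case this space is zero. In the second, the powers of $g$ are distinct and only finitely many degrees occur in $A$.
\end{proof}

\begin{lemma}\label{l_max}
If $\Gr(A,-)\cong\Gr(B,-)$ as functors on locally $k$-indicable groups, then the conclusion of Theorem \ref{tA} holds. If $\Gr^{\rm ad}(A,-)\cong\Gr^{\rm ad}(B,-)$ on all groups, then the conclusions of Theorem \ref{tB} hold.
\end{lemma}

\begin{proof}
For the first statement we use only locally $k$-indicable groups, and regard $\Gamma_\nu$ as a grading by $\LL(\pi_1(Q,I))$. Call a connected class $\Gamma$ \emph{maximal} if $\Gamma=\phi_*\Gamma'$ with $\Gamma'$ connected forces $\phi$ to be an isomorphism. The isomorphism of functors preserves connectedness and maximality. By Proposition \ref{p_dict}, the group of a maximal class is $\LL$ of a fundamental group. It therefore suffices to show that each $\Gamma_\nu$ is induced from a maximal class.

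Let $c(\Gamma)\leq\dim A$ be the number of nonzero spaces $e_iA_ge_j$; it depends only on the class. Among the connected classes inducing $\Gamma_\nu$, choose one with $c$ largest. By Proposition \ref{p_dict} we may take it to be $\Gamma_\mu$ for a presentation $\mu$. Call its group $\Pi$.

Suppose that $\Gamma_\mu=\phi_*\Gamma'$ with $\Gamma'$ a connected $G'$-grading. Then $\phi$ is onto, so shifts lift along $\phi$. By Lemma \ref{l_equiv} we may assume that the equality is one of gradings, with the same idempotents. As $c(\Gamma')=c(\Gamma_\mu)$, the arrows of $\mu$ are homogeneous for $\Gamma'$. Degrees of closed walks now give a surjection $\psi\colon\Pi\to G'$ with $\phi\psi={\rm id}$. Hence $\phi$ is an isomorphism.

The second statement has the same proof, with admissible gradings and without $\LL$. Its hypothesis is symmetric in $A$ and $B$, which gives the assertion on simple connectedness.
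\end{proof}

\section{Gradings on rigid objects}\label{s_rigid}

In this section $A$ may be any finite dimensional $G$-graded algebra. A module $Y$ is \emph{rigid} if $\Ext^1_A(Y,Y)=0$. A bounded complex $T$ of projective modules is \emph{rigid} if every chain map $T\to T[1]$ is null-homotopic.

\subsection{Rigid modules}
The next proposition is an analogue for modules of the embedding $\pi_1(Q,I)^\vee\to\HH^1(A)$ used in \cite{BR}.

\begin{proposition}\label{p_hol}
Let $Y$ be an indecomposable $A$-module. There are a finitely generated subgroup $H\leq G$ and a $G$-graded $kH$-$A$-bimodule $\widetilde Y$, free of finite rank over $kH$, such that $k\otimes_{kH}\widetilde Y\cong Y$ and the functor $-\otimes_{kH}\widetilde Y$ induces an injection
\[
H^\vee=\Ext^1_{kH}(k,k)\longrightarrow\Ext^1_A(Y,Y).
\]
\end{proposition}

\begin{proof}
Consider vector space decompositions $Y=\bigoplus_{s\in S}Y_s$, where $S$ is a right $G$-set and $Y_sA_g\subseteq Y_{sg}$. A one-point set gives such a decomposition. Choose one with the largest number of nonzero summands.

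Form a finite graph whose vertices are the $s$ with $Y_s\neq0$, with an edge $(s,g)$ from $s$ to $sg$ whenever $Y_sA_g\neq0$. It is connected because $Y$ is indecomposable. Choose a spanning tree and a root $s_0$. Define $g_s\in G$ by $g_{s_0}=1$ and $g_{sg}=g_sg$ along the tree, so that $s_0g_s=s$. For each edge put
\[
h(s,g)=g_s\,g\,g_{sg}^{-1}.
\]
These elements fix $s_0$. Let $H$ be the group they generate, and let $\widetilde Y=kH\otimes_kY$ with
\[
(u\otimes y)a=u\,h(s,g)\otimes ya\qquad(y\in Y_s,\ a\in A_g),
\]
read as zero when $ya=0$. This is an action, since $h(s,g)h(sg,g')=h(s,gg')$ whenever $Y_sA_gA_{g'}\neq0$. Placing $h\otimes Y_s$ in degree $hg_s$ makes $\widetilde Y$ a graded bimodule.

Suppose that $\chi\in H^\vee$ maps to zero, and put $c(s,g)=\chi(h(s,g))$. The corresponding extension is $Y\oplus\varepsilon Y$, on which $a\in A_g$ sends $y\in Y_s$ to $ya+\varepsilon c(s,g)ya$. A splitting gives a linear map $d\colon Y\to Y$ with
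\begin{equation}\label{e_d}
d(ya)=d(y)a+c(s,g)\,ya.
\end{equation}
The projections $q_s\colon Y\to Y_s$ satisfy $q_{sg}(xa)=q_s(x)a$ for all $x\in Y$. Hence $\sum q_sdq_s$ also satisfies \eqref{e_d}, and we may assume that $d$ preserves each $Y_s$. By \eqref{e_d}, its generalized eigenspaces satisfy
\[
Y_{s,\lambda}A_g\subseteq Y_{sg,\,\lambda+c(s,g)}.
\]

Let $S'$ be the right $G$-set $(k\times G)/{\sim}$, where $(\lambda,hg)\sim(\lambda+\chi(h),g)$ for $h\in H$. The points $[\lambda,g_s]$ are distinct for distinct pairs $(s,\lambda)$, because $H$ fixes $s_0$. For each edge we have $[\lambda,g_s]g=[\lambda+c(s,g),g_{sg}]$. So the spaces $Y_{s,\lambda}$ form a decomposition of the kind considered above, indexed by $S'$. By maximality, $d$ has a single eigenvalue $\lambda_s$ on each $Y_s$, and therefore $c(s,g)=\lambda_{sg}-\lambda_s$ on every edge. Since $c$ vanishes on the spanning tree, all the $\lambda_s$ agree. Thus $c=0$ and $\chi=0$.
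\end{proof}

\begin{corollary}\label{c_rigid}
If $G$ is locally $k$-indicable, then every rigid module and every rigid bounded complex of projective modules admits a grading.
\end{corollary}

\begin{proof}
For an indecomposable rigid module, Proposition \ref{p_hol} gives $H^\vee=0$. Hence $H=1$ and $Y=\widetilde Y$ is graded. A complex $T$ is a module over $A\otimes C$, where $C$ is the radical square zero algebra of a linear quiver, placed in degree $1$. If its terms are projective then self-extensions split termwise, so $\Ext^1_{A\otimes C}(T,T)$ is the space of homotopy classes of maps $T\to T[1]$.
\end{proof}

\subsection{Two-term complexes}
Here no condition on the group is needed. The two cases in the proof are modelled on regularization and edge reduction in the theory of matrix problems; compare \cite{CB}, and \cite{DO} for the use of reductions with coverings.

\begin{theorem}\label{t_two}
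Let $G$ be any group, and assume that the grading of $A$ is admissible. Every rigid complex of projective modules $f\colon P^{-1}\to P^0$ admits a grading for which its algebra of chain endomorphisms is admissibly graded.
\end{theorem}

\begin{proof}
Put $P=P^{-1}\oplus P^0$. Inside $\End_A(P)$ consider
\[
E=\End_A(P^{-1})\times\End_A(P^0),\qquad V=\Hom_A(P^{-1},P^0).
\]
Rigidity says that $[E,f]=V$. A \emph{stage} consists of gradings of the modules $P^{-1}$ and $P^0$, a graded subalgebra $R\subseteq E$, and a graded $R$-sub-bimodule $M\subseteq V$, such that
\begin{enumerate}
\item[(a)] the grading of $R$ is admissible;
\item[(b)] $[R,f]=M$, and $R$ contains the centralizer of $f$ in $E$;
\item[(c)] $f\in V_1+M$.
\end{enumerate}
Writing each $P^i$ as a sum of modules $eA$ with $e\in A_1$ gives a stage with $R=E$ and $M=V$. A stage with $M=0$ proves the theorem. Given a stage with $M\neq0$, we will construct one with smaller $M$.

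By (a), the ideal $J=\rad R$ is graded and $\bar R=R/J$ lies in degree $1$. So each homogeneous component of $M/(JM+MJ)$ is a bimodule. We can therefore choose a graded sub-bimodule $N$ such that $\bar M=M/N$ is a simple bimodule concentrated in one degree $g$. Consider the surjective derivation
\[
\delta\colon R\to\bar M,\qquad r\mapsto[r,f]+N.
\]

\medskip\noindent{\bf Claim.} The gradings of the $P^i$ can be changed so that $R,M,N$ remain graded, (a) still holds, and $f\in V_1+N$.\medskip

Write $f=f_1+m$ with $f_1\in V_1$ and $m\in M$. The restriction of $\delta$ to $J$ is a bimodule map, so it is surjective or zero.

Suppose that $\delta(J)=\bar M$. Choose $x\in J$ with $\delta(x)=-m+N$, and let $u=1+x$. Then
\[
ufu^{-1}=f+[x,f]u^{-1}\equiv f_1\pmod N.
\]
Replace each homogeneous component $P_h$ by $u^{-1}P_h$. Conjugation by $u$ preserves $R,J,M,N$, so the claim follows in this case.

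Suppose that $\delta(J)=0$. Then $\delta$ is a derivation of the semisimple algebra $\bar R$, and so it is inner. Let $\epsilon,\epsilon'$ be the primitive central idempotents of $\bar R$ with $\bar M=\epsilon\bar M\epsilon'$. If they were equal, $\bar M$ would be the matrix algebra $\epsilon\bar R$ and $\delta$ would take values of trace zero, contradicting surjectivity. Thus $\epsilon\neq\epsilon'$.

Lift $\epsilon$ to an idempotent $e\in R_1$. Since
\[
ef_1(1-e)+(1-e)f_1e=[e,[e,f_1]]\in M,
\]
we may assume that $f_1$ commutes with $e$. Now shift the summand $eP$ by $g^{-1}$. Each of $R,J,M,N$ is the sum of its four Peirce components for $e$, so it remains graded. Both $f_1$ and $\bar R$ commute with $e$, so they remain in degree $1$. The bimodule $\bar M=e\bar M(1-e)$ moves to degree $1$. Hence $m\in V_1+N$, which proves the claim.

After this change $\delta$ preserves degrees, so $R'=\ker\delta$ is a graded subalgebra. Its components of degree different from $1$ lie in the nilpotent ideal $R'\cap J$, and $[R',f]=N$ because $[R,f]=M$. Thus $(R',N)$ is a stage.
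\end{proof}

\section{Invariance of gradings}\label{s_inv}

By Lemma \ref{l_max}, the two theorems of this section imply Theorems \ref{tA} and \ref{tB}.

\subsection{Derived equivalences}
The passage from a graded tilting object to a grading of its endomorphism algebra is well known; see \cite{As,Le1,Ro}.

\begin{theorem}\label{t_der}
Let $T$ be a tilting complex over $A$ with endomorphism algebra $B$. It induces an isomorphism $\Gr(A,-)\cong\Gr(B,-)$ on locally $k$-indicable groups. If $T$ has two terms, it induces an isomorphism $\Gr^{\rm ad}(A,-)\cong\Gr^{\rm ad}(B,-)$ on all groups.
\end{theorem}

\begin{proof}
Take $T$ without contractible summands, and let $\Gamma$ be a grading of $A$ of the relevant kind. In the first case, grade each indecomposable summand of $T$ by Corollary \ref{c_rigid}. This gives a pointed grading of $B$. In the second case, Theorem \ref{t_two} gives an admissible grading of $B$. Call its class $\Phi_T(\Gamma)$.

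If $T',T''$ are $\Gamma$-graded complexes of projectives with homotopy equivalences to $T$, then the homotopy classes of maps $T'\to T''$ form a graded copy of the bimodule $B$. So the class is independent of these choices. If $\Gamma$ is equivalent to $\Gamma'$, then tensoring $T$ with a graded copy of the bimodule $A$ makes it $\Gamma'$-graded without changing the grading of $B$. Hence $\Phi_T$ is well defined on classes, and it is natural in the group.

To find an inverse, let $E$ be the truncation $\tau_{\leq0}$ of the dg endomorphism algebra of $T$. The map $E\to B$ is a quasi-isomorphism, and $\Hom^\bullet_A(T,-)\otimes^{\mathbf L}_EB$ is a derived equivalence taking $T$ to $B$ \cite{Ke}. Its value on $A$ is the bar complex
\[
\bigoplus_{n\geq0}\Hom^\bullet_A(T,A)\otimes_kE[1]^{\otimes n}\otimes_kB.
\]
This is a bounded above complex of finite dimensional $A$-$B$-bimodules, free over $B$, and it is perfect over $B$. For large $r$ its truncation $T^*=\tau_{\geq-r}$ is therefore a tilting complex over $B$, and left multiplication identifies $A$ with its endomorphism algebra.

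The construction of $T^*$ involves no grading. But compatible gradings of $A$ and $T$ make it a complex of graded bimodules. Therefore $\Phi_{T^*}\Phi_T={\rm id}$. When $T$ has two terms there is a triangle $A\to T'\to T''\to A[1]$ with $T',T''\in\operatorname{add}T$ \cite{BZ}, so $T^*$ is homotopy equivalent to a shift of a two-term complex, and $\Phi_{T^*}$ is defined in this case too. The same argument applied to $T^*$ shows that $\Phi_{T^*}$ is injective. Hence both maps are bijective.
\end{proof}

\subsection{Stable equivalences of Morita type}
Let $A$ and $B$ be self-injective and different from $k$. A stable equivalence of Morita type is given by bimodules ${}_BM_A$ and ${}_AN_B$, projective on each side, with
\[
M\otimes_AN\cong B\oplus P,\qquad N\otimes_BM\cong A\oplus P'
\]
for projective bimodules $P,P'$. The exact functor $F=-\otimes_BM$ is bijective on $\Ext^1$. We may take $M$ and $N$ indecomposable, and then $F$ sends simple modules to indecomposable non-projective modules \cite{Li}. In this situation $N\cong\Hom_A(M,A)$ and $M\cong\Hom_B(N,B)$ \cite{DM}.

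The first component of the structure map $B\to\End_A(M)\cong B\oplus P$ is multiplication by a central element. This element is a unit. Otherwise, for a simple module $S$, the adjunction unit $S\to\Hom_A(M,FS)$ would factor through a projective module, and so would ${\rm id}_{FS}$. We may thus take the structure map to be the inclusion of the summand $B$.

\begin{theorem}\label{t_stable}
The bimodule $M$ induces an isomorphism $\Gr(A,-)\cong\Gr(B,-)$ on locally $k$-indicable groups.
\end{theorem}

\begin{proof}
Fix a pointed grading of $A$ by a locally $k$-indicable group $G$. We first grade quotients of $B$ and $M$, and then lift these gradings.

\medskip\noindent{\bf Claim 1.} Let $S$ be a simple $B$-module, and let $H,\widetilde Y$ be given by Proposition \ref{p_hol} for $Y=FS$. Then $kH$ is finite dimensional and local. There is a surjection $B\to kH$ along which $k$ restricts to $S$, and such that $F(kH)\cong\widetilde Y$ as bimodules.\medskip

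Let $\mathfrak m$ be the augmentation ideal of $kH$. For $n\geq1$ put $R=kH/\mathfrak m^n$, a finite dimensional local algebra, and $Z=R\otimes_{kH}\widetilde Y$. The bimodule $Z\otimes_AN$ is free over $R$. Modulo $\mathfrak m$ it is $S\oplus S'$, where $S'=S\otimes_BP$ is projective and injective.

The inclusion of $S'$ lifts to a bimodule map $R\otimes_kS'\to Z\otimes_AN$. By Nakayama's lemma this map is split injective over $R$, with cokernel $V$ free of rank one. It also splits as a bimodule map, since $R\otimes_kS'$ is a summand of a sum of copies of the coinduced bimodule $\Hom_k(B,R)$. Applying $F$ gives
\[
FV\oplus(R\otimes_kFS')\cong Z\oplus(Z\otimes_AP').
\]
The second summand on each side is a projective bimodule. Neither $FV$ nor $Z$ has a nonzero projective summand, as both reduce to $Y$ modulo $\mathfrak m$. Hence $FV\cong Z$.

The action of $B$ on $V\cong R$ is given by a homomorphism $\phi\colon B\to R$, and restriction along $\phi$ followed by $F$ is $-\otimes_RZ$. By Proposition \ref{p_hol}, the map $\Ext^1_R(k,k)\to\Ext^1_B(S,S)$ is injective. This means that $\phi$ is onto modulo $\mathfrak m^2$, so it is onto. In particular $\dim kH/\mathfrak m^n\leq\dim B$ for all $n$.

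If $p=0$ this bound prevents $H$ from mapping onto $\mathbb Z$, so $H=1$. If $p>0$ it bounds the orders of the finite $p$-quotients of $H$. Let $H/H_0$ be one of largest order. The group $H_0$ is finitely generated. If it were nontrivial then $H_0^\vee\neq0$, and $H/[H_0,H_0]H_0^p$ would be a larger finite $p$-quotient. So $H$ is a finite $p$-group. In both cases $R=kH$ for large $n$, which proves the claim.

Take the product over the simple modules $S$. By the Chinese remainder theorem, we obtain a nilpotent ideal $\mathfrak a$ of $B$, a pointed grading of $B/\mathfrak a$, and a compatible grading of the bimodule $F(B/\mathfrak a)$.

\medskip\noindent{\bf Claim 2.} Compatible gradings of $R=B/\mathfrak a$ and $Z=FR$ lift to compatible gradings of $R'=B/\mathfrak a^2$ and $Z'=FR'$.\medskip

Put $L=\mathfrak a/\mathfrak a^2$. For $R$-modules $V$ there are isomorphisms
\begin{equation}\label{e_ext}
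\Hom_R(L,V)\cong\Ext^1_B(R,V)\cong\Ext^1_A(Z,V\otimes_RZ),
\end{equation}
natural in $V$ and compatible with the left actions of $R$ on $L$, $R$ and $Z$. For $V=DR$ the first term is $DL$ and the last is a graded $R$-bimodule. Use this to grade the bimodule $L$. Then \eqref{e_ext} preserves degrees for every graded $V$, by naturality, because homogeneous maps $V\to DR$ separate elements. In particular the extension
\[
0\to FL\to Z'\to Z\to0,
\]
which corresponds to ${\rm id}_L$, has degree $1$. So we can grade the $A$-module $Z'$ in such a way that this sequence is graded.

Let $\cE$ be the graded algebra of pairs $(r,u)\in R\times\End_A(Z')$ such that $u$ preserves $FL$ and acts as $r$ on both $FL$ and $Z$. It contains $R'$. The kernel of $\cE\to R$ is the square zero ideal $\Hom_A(Z,FL)$, and this contains $L$ as a graded sub-bimodule. The subalgebra $R'/L$ splits $\cE/L\to R$. By adjunction, the kernel of this last map is
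\[
C=\Hom_A(FR,FL)/L\cong\Hom_B(R,L\otimes_BP).
\]
Since $P$ is a summand of a sum of copies of $B\otimes_kDB$, the bimodule $C$ is a summand of a sum of copies of $L\otimes_kDR=\Hom_k(R,L)$. Hence $\HH^i(R,C)=0$ for $i>0$.

The cocycle of a degree-preserving linear section of $\cE/L\to R$ is thus the coboundary of a cochain, and so also of the degree-preserving part of that cochain. This gives a degree-preserving algebra section. As $\HH^1(R,C)=0$, any two algebra sections are conjugate under $1+C$. So some element of $1+\Hom_A(Z,FL)$ conjugates a graded subalgebra of $\cE$ onto $R'$. Transporting the grading of $Z'$ along this automorphism proves the claim.

Iterating, we obtain compatible gradings of $B$ and $M$. The grading of $B$ is pointed, since idempotents lift along $B_1\to(B/\mathfrak a)_1$.

Say that pointed gradings of $A$ and $B$ \emph{correspond} if $M$ has a compatible grading; equivalently, if $N$ has one. This relation respects equivalence and change of group. We have shown that each class on $A$ corresponds to a class on $B$. By symmetry, it only remains to show that this class is unique.

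If $\Delta,\Delta'$ correspond to the same grading of $A$, then $X=M\otimes_AN\cong B\oplus P$ has a grading compatible with $\Delta$ on the left and $\Delta'$ on the right. Let $e_i,e'_j$ be their idempotents. If $P\neq0$, then the simple socle of some $Be_i\otimes_ke'_jB$ acts nontrivially on $e_iXe'_j$, and hence on a homogeneous element $x$ of it. The graded sub-bimodule $BxB\cong Be_i\otimes_ke'_jB$ is then projective and injective. Passing to $X/BxB$ and repeating, we reach a graded copy of $B$. So $\Delta$ and $\Delta'$ are equivalent.
\end{proof}

\section{Homology spheres and tilting modules}\label{s_sphere}

This section proves Theorem \ref{tC}. We twist by the constant sheaf on a homology sphere, the combinatorial counterpart of the zero section of its cotangent bundle. We then enlarge the algebra to detect the twist, in the spirit of the one-point extensions of Barot and Lenzing \cite{BL}.

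\subsection{A spherical module}
Choose $n$ generators of $H$. Since $H^\vee=0$, they satisfy $n$ relations whose matrix of exponent sums is invertible over $k$. These generators and relations present a group $\widetilde H$ with $\widetilde H^\vee=0$ that maps onto $H$.

Realize this presentation by an orientable four-dimensional handlebody with one $0$-handle, $n$ $1$-handles and $n$ $2$-handles. It is $k$-acyclic, so by Lefschetz duality its boundary $\Sigma$ is a closed oriented $3$-manifold with $H^*(\Sigma;k)\cong H^*(S^3;k)$. The handlebody is built from $\Sigma\times[0,1]$ by attaching handles of index at least two. Hence we have surjections $\pi_1(\Sigma)\to\widetilde H\to H$.

Triangulate $\Sigma$, let $\cP$ be its poset of simplices, and let $\Lambda$ be the incidence algebra. A $\Lambda$-module $Y$ consists of spaces $Y(\sigma)$ and compatible maps $Y(\sigma)\to Y(\tau)$ for $\tau\leq\sigma$. The projective $P_\sigma$ is constant with value $k$ on the faces of $\sigma$, and the injective $I_\sigma$ is constant on the simplices containing $\sigma$. Let $X$ be the constant module on all of $\cP$.

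\begin{lemma}\label{l_sph}
The module $X$ has projective dimension at most $3$, and $\Ext^*_\Lambda(X,X)\cong H^*(S^3;k)$. The Serre functor of $D^b(\Lambda)$ sends $X$ to $X[3]$.
\end{lemma}

\begin{proof}
Orient the simplices, the tetrahedra coherently. The incidence numbers define complexes with terms $P^i=\bigoplus_{\dim\sigma=i}P_\sigma$ and $I^i=\bigoplus_{\dim\sigma=i}I_\sigma$, and the Nakayama functor takes $P^\bullet$ to $I^\bullet$.

At a simplex $\rho$, the complex $I^\bullet$ is the cochain complex of $\rho$. So it resolves $X$, and $\Hom(X,I^\bullet)$ is the cochain complex of $\Sigma$. The complex $P^\bullet(\rho)$ computes the local cohomology of $\Sigma$ at an interior point of $\rho$, which is $k$ in cohomological degree $3$. The sum map $P^3\to X$ is onto and kills coboundaries. Hence $P^\bullet\simeq X[-3]$.
\end{proof}

Thus $X$ is a spherical object. By the theorem of Seidel and Thomas \cite{ST}, there is an autoequivalence $\Tw$ of $D^b(\Lambda)$ with exact triangles
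\begin{gather*}
\RHom(X,Y)\otimes X\to Y\to\Tw Y\to,\\
\Tw^{-1}Y\to Y\to X\otimes D\RHom(Y,X)\to,
\end{gather*}
given by evaluation and coevaluation.

\subsection{Two tilting modules}
The dual graph $\Omega$ has the tetrahedra as vertices and the triangles as edges. Let $\cG\subseteq\cP$ be the set of its cells, and $\cC\subseteq\cG$ the set of cells of a spanning tree. Both sets are upward closed. Restrict the differential $P^2\to P^3$ to the triangles in $\cC$, and let $W$ be the cokernel.

At a simplex $\rho$, this restricted map is the boundary map of the subforest of cells containing $\rho$. So it is injective, and $W(\rho)$ is the zeroth homology of that subforest. Hence $W$ has projective dimension at most one, and the surjection $W\to X$ is an isomorphism on $\cC$. For any module $Y$ we have
\begin{equation}\label{e_W}
\RHom(W,Y)=\Big[\bigoplus_{t}Y(t)\longrightarrow\bigoplus_{f}Y(f)\Big],
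\end{equation}
where $t$ runs over the tetrahedra and $f$ over the triangles in $\cC$. In particular $\RHom(W,W)=k=\RHom(W,X)$.

The inclusion $P_\sigma\subseteq X$ lifts to $W$, so coevaluation gives exact sequences
\begin{equation}\label{e_U}
0\to P_\sigma\to W\otimes D\Hom(P_\sigma,W)\to U_\sigma\to0.
\end{equation}
Let $U$ be the basic module with the same indecomposable summands as $W\oplus\bigoplus_\sigma U_\sigma$, and put $B_0=\End_\Lambda(U)$.

\begin{lemma}\label{l_U}
The module $U$ is tilting of projective dimension at most one, and $B_0$ is triangular. The object $T_0=\Tw^{-1}U$ is a tilting module of projective dimension at most two.
\end{lemma}

\begin{proof}
By \eqref{e_U}, $U$ has projective dimension at most one and generates $D^b(\Lambda)$. Let $Y$ be a quotient of a sum of copies of $W$. Then $\Ext^1(W,Y)=0$, and every map $P_\sigma\to Y$ extends to the middle term of \eqref{e_U}. So $\Ext^1(U,Y)=0$. This applies to $Y=U$ and to $Y=X$. In particular $U$ is tilting.

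For triangularity we must exclude cycles of nonzero non-isomorphisms between indecomposable summands of $U$. By \eqref{e_U} we have $\RHom(U_\sigma,W)=0$, so $W$ lies on no cycle. If $\tau\notin\cC$ then $\RHom(W,P_\tau)=0$ by \eqref{e_W}, and therefore
\[
\Hom(U_\sigma,U_\tau)\cong\Ext^1(U_\sigma,P_\tau)\cong\Hom(P_\sigma,P_\tau).
\]
So $\End(U_\tau)=k$, and $U_\tau$ lies on no cycle.

It remains to consider the indecomposable summands $V$ of the modules $U_c=W/P_c$ with $c\in\cC$. They are presented by projectives indexed by $\cC$, so they stay indecomposable on restriction to $\cC$. Being a quotient of $W$, such a $V$ restricts to the constant module on a subtree. By \eqref{e_W}, $\Hom(W,V)=k$. Hence every nonzero map between two such summands is onto, and there are no cycles.

Finally, choose a surjection $W^m\to U$. The composite $W^m\to U\to X\otimes D\Hom(U,X)$ equals the composite of the surjections
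\[
W^m\to X\otimes D\Hom(W^m,X)\to X\otimes D\Hom(U,X).
\]
So $U\to X\otimes D\Hom(U,X)$ is onto, and $T_0$ is its kernel. By Lemma \ref{l_sph} this module has projective dimension at most two. It is tilting because $\Tw$ is an equivalence.
\end{proof}

We identify $\End_\Lambda(T_0)$ with $B_0$ using $\Tw$.

\begin{lemma}\label{l_kill}
Let $t$ be a tetrahedron. If a pointed grading of $B_0$ extends to a grading of the module $\Hom_\Lambda(T_0,I_t)$, then a shift puts $B_0$ in degree $1$.
\end{lemma}

\begin{proof}
The grading is admissible, since $B_0$ is triangular. By the Brenner--Butler theorem \cite{BB}, $U$ is a tilting left $B_0$-module of projective dimension at most one, and its endomorphisms are the right multiplications by $\Lambda$. Apply the left-handed form of Theorem \ref{t_two} to a projective resolution of each $Ue_\sigma$. This grades $U$, and hence $\Lambda$, so that $U$ is a graded bimodule and the $e_\sigma$ have degree $1$.

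The module $I_t$ is simple and $\RHom(X,I_t)=k$. So $\Tw I_t=X^\circ[1]$, where $X^\circ$ is the constant module on $\cP\smallsetminus\{t\}$. Therefore $\Hom(T_0,I_t)\cong\RHom(U,X^\circ[1])$, and
\[
X^\circ\cong\Tor_1^{B_0}(\Hom(T_0,I_t),U)
\]
is a graded $\Lambda$-module.

Let $a_{\sigma\tau}$ be the degree of the line $e_\sigma\Lambda e_\tau$, and $x_\sigma$ that of $X^\circ(\sigma)$. Then $x_\sigma a_{\sigma\tau}=x_\tau$ for $\tau\leq\sigma\neq t$. After shifting the $Ue_\sigma$ we may assume that all these $a_{\sigma\tau}$ equal $1$. The proper faces of $t$ form a connected poset, so the degrees $a_{t\sigma}$ with $\sigma<t$ now agree. A shift at $t$ puts all of $\Lambda$ in degree $1$.

For each primitive idempotent $e_i\in(B_0)_1$, the indecomposable graded $\Lambda$-module $e_iU$ must now lie in a single degree $h_i$. Then $e_iB_0e_j$ lies in degree $h_ih_j^{-1}$, as required.
\end{proof}

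\subsection{The two algebras}
The graph $\Omega$ is the $1$-skeleton of the dual cell structure of $\Sigma$, so $\pi_1(\Omega)\to\pi_1(\Sigma)$ is onto. By attaching circles and triangulated discs to $\Omega$, form a finite simplicial complex $K\supseteq\Omega$ with $\pi_1(K)=G$, in such a way that the inclusion induces the composite
\[
\pi_1(\Omega)\to\pi_1(\Sigma)\to H\subseteq G.
\]
Let $\cQ$ be the set of simplices of $K$ ordered by reverse inclusion, and $C$ its incidence algebra. Then $\cG$ is upward closed in both $\cP$ and $\cQ$, so its incidence algebra $k\cG$ is a quotient of both $\Lambda$ and $C$. Define
\[
N=D(k\cG),\qquad A=\begin{pmatrix}C&N\\0&\Lambda\end{pmatrix},\qquad T=T_0\oplus\bigoplus_{y\in\cQ}e_yA.
\]

\begin{proof}[Proof of Theorem \ref{tC}]
Projective $\Lambda$-modules are projective over $A$. The $\Lambda$-module $e_yN$ is $I_y$ for $y\in\cG$ and is zero otherwise, so $\Ext^i_A(T_0,e_yA)=\Ext^i_\Lambda(T_0,e_yN)=0$ for $i>0$. With Lemma \ref{l_U}, this shows that $T$ is a tilting module of projective dimension at most two, and that
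\[
B=\End_A(T)=\begin{pmatrix}C&N'\\0&B_0\end{pmatrix},\qquad N'=\Hom_\Lambda(T_0,N),
\]
is triangular. Complete sets of primitive orthogonal idempotents are conjugate, so we need only consider presentations of $A$ and $B$ that use the standard ones.

The algebra $A$ is triangular, and each space $e_xAe_y$ has dimension at most one. So the arrows of any presentation are homogeneous for every grading with these idempotents in degree $1$. For any group $E$, homomorphisms $\pi_1(Q,I)\to E$ are therefore such $E$-gradings, up to shifts that are trivial at the base vertex.

Such a grading consists of multiplicative families of degrees $a_{\sigma\tau}$ on $\cP$ and $b_{yx}$ on $\cQ$, together with degrees $n_{zx}$ for the lines $e_zNe_x$, where $z\leq x$ in $\cG$. The remaining conditions are
\[
n_{ft}\,a_{tf}=n_{ff},\qquad b_{tf}\,n_{ft}=n_{tt}\qquad(f<t\text{ in }\cG).
\]
Eliminating $n_{ft}$ leaves two functors $a\colon\cP\to E$ and $b\colon\cQ\to E$, and an isomorphism between their restrictions to $\cG$. The order complexes of these three posets are $\Sigma$, $K$ and $\Omega$. Hence
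\[
\pi_1(Q,I)\cong\pi_1(\Sigma)*_{\pi_1(\Omega)}\pi_1(K)\cong G.
\]

Now let $E$ be a fundamental group of $B$, and give $B$ the associated connected $E$-grading. Each $e_zN'=\Hom(T_0,I_z)$ with $z\in\cG$ is a graded $B_0$-module. By Lemma \ref{l_kill} we may shift so that $B_0$ lies in degree $1$. The functor $\Hom(T_0,-)$ is fully faithful on injectives. So $e_zN'$ is indecomposable and lies in a single degree, and a shift at $z$ makes this degree $1$. For $f<t$ in $\cG$, multiplication by $e_tCe_f$ is nonzero on $e_fN'$, again by full faithfulness. Thus $e_tCe_f$ has degree $1$.

It follows that the homomorphism $\beta\colon G=\pi_1(K)\to E$ defined by the grading of $C$ kills $H$. Extend a spanning tree of the Hasse diagram of $\cG$ to one of $\cQ$, and shift at the vertices of $\cQ\smallsetminus\cG$ so that all its arrows have degree $1$. Now every degree occurring in $B$ lies in the image of $\beta$. Since the grading is connected, $\beta$ is onto.
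\end{proof}

\section{Applications}\label{s_app}

We first make precise the sense in which Theorem \ref{tA} is optimal. Recall that a group is \emph{Hopfian} if all its surjective endomorphisms are injective.

\begin{corollary}\label{c_sharp}
The following conditions on a group $G$ are equivalent.
\begin{enumerate}
\item $G$ is locally $k$-indicable.
\item Having a nontrivial pointed $G$-grading is a derived invariant.
\end{enumerate}
If $G$ is finitely presented and Hopfian, they are also equivalent to:
\begin{enumerate}
\item[(3)] Having a fundamental group that maps onto $G$ is a derived invariant.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{t_der} and Proposition \ref{p_dict} show that (1) implies (2) and (3). If (1) fails, choose a finitely generated subgroup $H\neq1$ with $H^\vee=0$, and let $\widetilde H$ be as in Section \ref{s_sphere}. Apply Theorem \ref{tC} to the pair $(\widetilde H,\widetilde H)$. The map $\widetilde H\to G$ gives $A$ a nontrivial $G$-grading, while $B$ has none. So (2) fails. If $G$ is finitely presented and Hopfian, apply the theorem to $(G,H)$. No quotient of $G/\langle\!\langle H\rangle\!\rangle$ maps onto $G$, so (3) fails.
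\end{proof}

\subsection{Monomial algebras}

\begin{proof}[Proof of Theorem \ref{tD}]
The quivers $Q_A$ and $Q_B$ have the same number of vertices, so we may compare their first Betti numbers $r_A$ and $r_B$. A monomial presentation of $B$ has fundamental group the free group $F_{r_B}$. By Theorem \ref{t_der} and Proposition \ref{p_dict}, there is an admissible presentation $(Q_A,I)$ with surjections
\[
F_{r_A}=\pi_1(Q_A,0)\to\pi_1(Q_A,I)\to F_{r_B}.
\]
Thus $r_A\geq r_B$, and by symmetry equality holds if $A$ is monomial, as was shown in \cite{BR}. Conversely, if $r_A=r_B$ then the first map is an isomorphism, because finitely generated free groups are Hopfian. So distinct parallel paths are never homotopic. Each minimal relation therefore involves a single path, and $I$ is monomial.
\end{proof}

\subsection{Simply connected algebras}

\begin{corollary}
A finitely presented group $G$ is a fundamental group of an algebra derived equivalent to a triangular simply connected algebra if and only if $G^\vee=0$.
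\end{corollary}

\begin{proof}
All fundamental groups of a triangular simply connected algebra are trivial. So necessity follows from Theorem \ref{tA}, or from \cite{BR}. Sufficiency is Theorem \ref{tC} with $H=G$.
\end{proof}

For example, take $G=H=\mathbb Z/\ell$ with $\ell\neq p$ prime; then $\Sigma$ may be taken to be a lens space. The module $T$ is also a tilting module of projective dimension at most two over $B^{\rm op}$, with endomorphism algebra $A^{\rm op}$ \cite{Mi}. Here $B^{\rm op}$ is simply connected and $A^{\rm op}$ is not, contrary to the conjecture in the introduction. By Theorem \ref{tB}, no counterexample has smaller projective dimension.

\subsection{Modules of the first kind}
Galois coverings correspond to admissible gradings, and the modules pushed down from a covering are the gradable ones \cite{Gr}. Paquette, Prasad and Wehlau \cite{PPW} show that $\tau$-rigid modules arise in this way if the group is finitely generated free, or if they are reachable by mutation. They ask whether, for torsion-free groups, this holds for all modules with an open orbit.

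\begin{corollary}
For an admissible grading by any group, every $\tau$-rigid module is gradable. On the other hand, there is a connected admissible grading by a torsion-free group, and a module with an open orbit, such that the module is not gradable.
\end{corollary}

\begin{proof}
The minimal projective presentation of a $\tau$-rigid module is a rigid complex \cite{AIR}, so Theorem \ref{t_two} applies. For the second statement, take $G=H$ in Section \ref{s_sphere} to be a nontrivial finitely presented perfect torsion-free group, such as Higman's group. Grade $\Lambda$ using the surjection $\pi_1(\Sigma)\to G$. The module $X$ is rigid by Lemma \ref{l_sph}, so its orbit is open. A grading of $X$ would make the grading of $\Lambda$ trivial, as in the proof of Lemma \ref{l_kill}.
\end{proof}

\end{document}
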